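\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Os}{O^{*}}

\title{Base-Two Capacitated Vehicle Routing\\with a Single Pruning Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mai's theorem that capacitated vehicle routing with $n$ customers, identical vehicles, and binary-encoded data can be solved exactly in $2^n\operatorname{poly}(L_{\mathrm{in}})$ time and space, where $L_{\mathrm{in}}$ is the input length. The algorithm extends feasible partial solutions one vertex at a time. In each round it keeps only a cheapest one for each visited set, last vertex, and bit length of $w^n$, where $w$ is the capacity left unused on finished routes. One induction shows that this rule preserves the optimum. The same induction gives base two for load windows and a fixed number of vehicle types, and it leads to base $2+\varepsilon$ for an arbitrary listed fleet. The previous base for these variants was $2.70172$.
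\end{abstract}

\section{Introduction}
In capacitated vehicle routing, vehicles of capacity $Q$ leave a depot, share out $n$ customers with given demands, and return. The goal is to minimize the total travel cost without overloading a vehicle.

\emph{The classical obstacle.} The dynamic program of Bellman \cite{bellman} and Held and Karp \cite{hk} keeps one cheapest path for each visited set and last vertex. With capacities this loses information, since the cheaper of two partial solutions may have less room left in its current vehicle. Recording the load as well restores exactness \cite{vanhoorn}, but it multiplies the number of states by up to $Q+1$, which can be exponential in the input length.

\emph{The question.} Mai \cite{mai} recently removed the factor $Q$ with a different algorithm. It adds whole routes to tables of optimal covers, groups the customer sets by a rounded threshold, and runs a separate multi-source path computation for each group. We ask whether this construction is needed:
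\begin{quote}
\emph{Does the classical dynamic program reach the same bound if it simply discards more partial solutions?}
\end{quote}
It does, and the rule for discarding them takes one line.

\subsection{Main results}
The notation $\Os$ hides factors polynomial in the binary input length.

\begin{theorem}[Mai {\cite[Theorem~1]{mai}}]\label{th:main}
Consider single-depot vehicle routing with $n$ customers and a limited or unlimited fleet of identical vehicles. Let the demands, the capacity, and the directed arc costs be arbitrary nonnegative integers written in binary. A deterministic algorithm finds optimal routes, or reports that no solution exists, in $\Os(2^n)$ time and space.
\end{theorem}

Call the capacity left unused on the finished routes of a partial solution its \emph{waste}. The algorithm treats two partial solutions as interchangeable when they agree in length, visited set, and last vertex, and their wastes fall in the same class of relative width at most $1/n$. To see why this is safe, follow an optimal solution from its fullest route to its emptiest. Each route then has at least $1/n$ of the earlier waste to spare, which absorbs the discrepancy. At the depot the discrepancy vanishes, because there the visited set and the number of routes determine the waste. Section~\ref{sec:proof} contains the whole proof and uses no earlier result.

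The argument also handles vehicles that differ. A \emph{load window} bounds the load of a route from below as well as from above.

\begin{theorem}\label{th:fleet}
Suppose that vehicles may have their own arc costs and load windows.
\begin{enumerate}
\item[(a)] For a fixed number of vehicle types, optimal routes can be found in $\Os(2^n)$ time.
\item[(b)] For an explicitly listed fleet and any fixed $\varepsilon>0$, they can be found in $\Os((2+\varepsilon)^n)$ time.
\end{enumerate}
Both algorithms are deterministic, detect infeasibility, and use $\Os(2^n)$ space.
\end{theorem}

The bound given for these variants in \cite[Section~9]{mai} is $\Os(2.70172^n)$. Theorem~\ref{th:fleet} is a by-product and plays no part in the proof of Theorem~\ref{th:main}.

\subsection{Relation to earlier algorithms}
\emph{Unused capacity.} The closest work is \cite[Section~3]{mai}, which contains the only earlier proof of Theorem~\ref{th:main} that we know. We owe its central insight to that paper: the customers and the number of routes fix the total unused capacity, the emptiest route holds at least an average share of it, and so a coarse value of the total is enough. Our contribution is to use this insight as a pruning rule, which makes the construction around it unnecessary. Table~\ref{tab:compare} lists the differences.

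\begin{table}[t]
\centering\small
\caption{What the two proofs of Theorem~\ref{th:main} require.\label{tab:compare}}
\begin{tabularx}{\linewidth}{@{}lXX@{}}
\toprule
 & Mai \cite[Section~3]{mai} & Section~\ref{sec:proof}\\
\midrule
Stored objects & cover tables, filtered source tables, multi-source path tables, a tour table & one list of walks per round\\
Rounding & a threshold function, bounded from both sides, and a count of its values & the bit length of $w^n$\\
Feasibility & deduced from the thresholds & tested directly\\
Optimality & a route-removal lemma, an induction on paths, an induction on route counts & one induction\\
Routes & rebuilt from saved sources and tours & already stored\\
\bottomrule
\end{tabularx}
\end{table}

\emph{Dynamic programming on a giant tour.} Writing all routes as one sequence and extending it vertex by vertex is standard; see Gromicho et al.\ \cite{gromicho} and van Hoorn \cite{vanhoorn}. Without its pruning step, our algorithm is this method.

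\emph{Trimming.} Keeping one state from each class of nearby values goes back to Ibarra and Kim \cite{ik}. Woeginger \cite{woeginger} developed the version with geometric classes into a general method for approximation schemes. In those schemes the error grows from round to round and reaches the objective. Here it affects only a load, is erased at each depot visit, and leaves the optimum unchanged.

\emph{Rounding at the scale of the slack.} Exact algorithms have rounded weights according to the slack of a constraint before. Examples are the reduction of Nederlof, van Leeuwen, and van der Zwaan \cite{interval} and the bin packing algorithm of Nederlof et al.\ \cite{binpacking}.

\emph{Comparison.} Our algorithm stores whole walks and all classes at once, so its polynomial factors are larger than those in \cite{mai}. We do not reprove the other results of that paper, such as its bounds for large total demand and for arbitrary source tables.

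\emph{Organization.} Section~\ref{sec:model} fixes conventions, Section~\ref{sec:proof} proves Theorem~\ref{th:main}, and Section~\ref{sec:ext} proves Theorem~\ref{th:fleet}.

\section{The routing problem}\label{sec:model}
\subsection{Problem statement}
The customers form the set $V=\{1,\ldots,n\}$, and the depot is $0$. We are given demands $q_i$, a capacity $Q$, and arc costs $c_{ij}$, all nonnegative integers, together with a fleet limit $K$, possibly infinite. Neither symmetry nor the triangle inequality is assumed. Put $q(S)=\sum_{i\in S}q_i$. A \emph{route} leaves the depot, visits distinct customers, and returns. Its \emph{load} is the sum of their demands. A \emph{solution} consists of at most $K$ routes of load at most $Q$ that visit each customer exactly once, and we seek one of least total arc cost.

The case $n=0$ is trivial, so let $n\ge1$. At most $n$ vehicles can serve customers, so we replace $K$ by $\min\{K,n\}$. We set $c_{00}=0$ and give each idle vehicle the empty route $(0,0)$. Every solution then has exactly $K\le n$ routes.

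\subsection{Model of computation and notation}
We use a random-access machine on which arithmetic takes time polynomial in the bit length of the operands. Let $\lambda(a)$ be the number of binary digits of an integer $a\ge0$, with $\lambda(0)=0$. Note that $\lambda(a')=\lambda(a)$ implies $a'\le2a$.

\section{Pruning walks by their waste}\label{sec:proof}
A \emph{walk} of length $t$ is a sequence $x=(x_0,\ldots,x_t)$ in $V\cup\{0\}$ that starts at $x_0=0$ and repeats no customer. Write $c(x)$ for the sum of its arc costs and $S(x)$ for its set of customers. The walk returns to the depot $b=t-|S(x)|$ times. These returns cut it into $b$ \emph{closed} routes followed by one \emph{open} route, which is empty if $x_t=0$. The walk is \emph{feasible} if all these routes have load at most $Q$. Solutions, with their routes listed in some order, are exactly the feasible walks of length $n+K$ that visit all of $V$ and end at $0$.

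The \emph{waste} $w(x)$ of a feasible walk, or of any walk whose closed routes are within capacity, is $bQ$ minus the total load of its closed routes. The load of the open route is therefore
\begin{equation}\label{eq:load}
 \ell(x)=q(S(x))-bQ+w(x).
\end{equation}
The \emph{key} of $x$ is the triple
\[
 \bigl(S(x),\ x_t,\ \lambda(w(x)^n)\bigr).
\]

\begin{algorithm}[ht]
\caption{One cheapest walk per key (Theorem~\ref{th:main})}\label{alg:main}
\begin{algorithmic}[1]
\State Let $L_0$ consist of the walk $(0)$.
\For{$t=1,\ldots,n+K$}
  \State Form all feasible walks obtained by appending one vertex to a walk in $L_{t-1}$.
  \State For each key that occurs, put one cheapest of these walks into $L_t$.
\EndFor
\State Return a cheapest solution in $L_{n+K}$, or report infeasibility if it contains none.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:prefix}
Let $x$ be a solution whose routes appear in order of nonincreasing load. For $0\le t\le n+K$, the list $L_t$ of Algorithm~\ref{alg:main} contains a walk with the same key as $(x_0,\ldots,x_t)$ and no greater cost.
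\end{lemma}
\begin{proof}
This is clear for $t=0$. Suppose that $y\in L_t$ has the stated property for the prefix $p=(x_0,\ldots,x_t)$, and append $u=x_{t+1}$ to both. Since $y$ and $p$ have the same length, customers, and last vertex, $yu$ is a walk, $c(yu)\le c(pu)$, and $yu$ and $pu$ have the same number $b$ of closed routes. It suffices to show that $yu$ is feasible and has the key of $pu$, for then $L_{t+1}$ contains a walk with this key and cost at most $c(yu)$.

\emph{The vertex $u$ is the depot.} Closing a route adds no load, so $yu$ is feasible. Both open routes are now empty. By \eqref{eq:load}, both walks have waste exactly $bQ-q(S(p))$, so their keys agree.

\emph{The vertex $u$ is a customer.} Neither waste changes, so the keys agree. Let $Q-d$ be the load of the route of $x$ that serves $u$. At most $n$ routes precede it, and each has load at least $Q-d$. Hence $w(p)\le nd$. Equality of the keys and Bernoulli's inequality $(1+1/n)^n\ge2$ give
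\begin{equation}\label{eq:ratio}
 w(y)^n\le 2\,w(p)^n\le\bigl((1+1/n)\,w(p)\bigr)^n .
\end{equation}
Thus $w(y)-w(p)\le w(p)/n\le d$, and \eqref{eq:load} yields
\[
 \ell(yu)=\ell(pu)+w(y)-w(p)\le(Q-d)+d=Q.
\]
So $yu$ is feasible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Algorithm~\ref{alg:main} returns only solutions. If a solution exists, take an optimal one and sort its routes by nonincreasing load, which does not change its cost. By Lemma~\ref{lem:prefix}, $L_{n+K}$ contains a feasible walk of no greater cost that visits $V$ and ends at $0$. This walk is an optimal solution.

There are at most $2n$ rounds, so every waste is at most $2nQ$. Each list therefore holds at most
\[
 2^n(n+1)\bigl(1+n\lambda(2nQ)\bigr)=\Os(2^n)
\]
walks, one per key. A walk has at most $n+1$ extensions, whose feasibility, cost, and key are computed in polynomial time. Sorting the extensions by key completes a round in $\Os(2^n)$ time and space.
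\end{proof}

For example, let $n=8$ and $Q=1000$, and consider routes with loads $1000,900,890$. In this order the last route is driven with waste $100$. The wastes that give the same key are $99,\ldots,107$, so a substitute adds at most $7$ to a route with $110$ to spare. If the full route came last, it would be driven with waste $210$. A cheaper walk with waste $215$ could then displace the prefix and be unable to finish the route. The algorithm tries all orders, and the proof needs only the sorted one to survive.

\section{Consequences and extensions}\label{sec:ext}
Suppose that type $k$ has $K_k$ vehicles, its own arc costs, and a load window $[Q_k^-,Q_k^+]$ with nonnegative integer ends. A vehicle either stays idle at no cost or drives one nonempty route whose load lies in its window. Separate terminals can be expressed through the costs of the arcs at $0$. A \emph{cover} of $S\subseteq V$ is a solution for the customers in $S$.

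\subsection{A fixed number of vehicle types}
We measure the waste of each route from the nearer end of its window.

\begin{proof}[Proof of Theorem~\ref{th:fleet}(a)]
Let there be $r$ types. We compute a cheapest cover of every $S\subseteq V$.

\emph{Procedure.} Walks now contain no empty closed routes. A step that leaves the depot also gives the new route a \emph{mark} $(k,\rho)$, where $k$ is a type and $\rho\in\{Q_k^-,Q_k^+\}$. The arcs of the route are priced by type $k$. The only load test is made on a step to the depot, which is allowed if the load of the route lies in the window of its type. Let $\beta$ be the sum of the values $\rho$ over the closed routes, and let the waste $w$ be $\beta$ minus their total load. The waste may be negative, and \eqref{eq:load} holds with $\beta$ in place of $bQ$.

The key records the visited set, the last vertex, the mark of the open route if it is nonempty, the number of closed routes with each mark, the sign of $w$, and $\lambda(|w|^n)$. In particular it determines $\beta$. There are at most $2r$ marks and $|w|\le n\max_kQ_k^+$, so for fixed $r$ there are $\Os(2^n)$ keys. Run $2n$ rounds of Algorithm~\ref{alg:main} with these steps and keys. For each $S$, select from all lists a cheapest walk that visits exactly $S$, ends at $0$, and has at most $K_k$ routes of each type $k$. Any such walk is a cover of $S$.

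\emph{Optimality.} Take an optimal cover of $S$. Mark each route with its type and an end of its window nearest to its load, and call the distance to that end its \emph{margin}. List the routes by nondecreasing margin. We repeat the induction of Lemma~\ref{lem:prefix}, applying the next step after a prefix $p$ to a stored walk $y$ with the same key and no greater cost. The step has the same price after both.

A step to a customer is allowed after $y$ and keeps the keys equal. Suppose instead that the step closes a route of margin $d$. The earlier margins are at most $d$, so $|w(p)|\le nd$. The two wastes have the same sign, and \eqref{eq:ratio} applies to their absolute values in either order. Hence
\[
 |\ell(y)-\ell(p)|=|w(y)-w(p)|\le\min\{|w(y)|,|w(p)|\}/n\le d.
\]
Every load within $d$ of $\ell(p)$ lies in the window, so the step is allowed after $y$. Afterwards both walks have the same $\beta$ and the same waste $\beta-q(S(p))$, so their keys agree again. At the end of the induction, the stored walk has the same number of routes of each type as the optimal cover and no greater cost.
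\end{proof}

\subsection{An explicitly listed fleet}
Few vehicles can drive long routes, and short routes are cheap to enumerate.

\begin{proof}[Proof of Theorem~\ref{th:fleet}(b)]
Let $H$ be the binary entropy function, and fix a rational $0<\alpha<1/2$ with $2^{1+H(\alpha)}\le2+\varepsilon$. Try every set $J$ of fewer than $1/\alpha$ vehicles. The fleet is listed in the input, so there are polynomially many such sets.

Treat each vehicle of $J$ as its own type, and use the proof of part (a) to obtain the least cost $f(S)$ of covering each set $S$ with these vehicles, with $f(S)=+\infty$ if there is no cover. Then, for each vehicle $k\notin J$ in turn, replace the table $f$ by
\[
 f'(S)=\min\Bigl\{f(S),\ \min_{A\subseteq S,\ 1\le|A|\le\alpha n}\{f(S\setminus A)+T_k(A)\}\Bigr\}.
\]
Here $T_k(A)$ is the least cost of a route of vehicle $k$ serving exactly $A$, or $+\infty$ if $q(A)$ is outside its window. The Bellman--Held--Karp recurrence computes all these values and routes in $\Os(2^n)$ time and space. The standard bound $\sum_{t\le\alpha n}\binom nt\le2^{H(\alpha)n}$ shows that an update takes $\Os((2+\varepsilon)^n)$ time. Store a minimizing cover with each finite entry, and process the sets $J$ one at a time.

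Every finite final value $f(V)$ is the cost of a solution. In an optimal solution, fewer than $1/\alpha$ vehicles serve more than $\alpha n$ customers. When $J$ is the set of these vehicles, the final value is at most the optimum. Return the best solution over all $J$, or report infeasibility if there is none.
\end{proof}

\section{Concluding remarks}
For one capacity constraint, a single extra index with polynomially many values makes the Bellman--Held--Karp method exact. We do not know whether the $\varepsilon$ in Theorem~\ref{th:fleet}(b) can be removed. The proof also does not cover two capacity constraints, because no order of the routes need sort both loads.

\subsection*{Use of generative artificial intelligence}
This paper, including its proofs, was produced by Claude, an AI model. The algorithms have not been implemented, and no claim relies on a computer check.

\end{document}
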